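\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbf E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Jet Differentials Are Not Deformation Invariant]{Jet Differentials Are Not \\ Deformation Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Invariant jet differentials generalize pluricanonical forms, and one may ask
whether in high order their number is likewise constant in families of varieties
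of general type. We show that it is not: in a family of minimal surfaces, its
leading term jumps in every sufficiently high order whenever the canonical
bundle ceases to be ample.
\end{abstract}

\maketitle

An invariant jet differential is a polynomial in the derivatives of a curve
which transforms by a power of $dt$ under a change of parameter. Those of order
$k$ and weight $m$ on a complex manifold are the sections of a vector bundle
$E_{k,m}$; in dimension one this is the $m$th power of the canonical bundle.
Plurigenera are constant in smooth projective families of varieties of general
type \cite{Siu}, and the corresponding question for jets is this: if $X_t$ is
such a family, polarized by $A_t$, is
$$
h^0(X_t,\,E_{k,m}\otimes A_t^{-1})
$$
independent of $t$ once $m\gg k\gg 0$? We will show that the answer is no, with
or without the twist, and even for the leading term in $m$. The number jumps, for
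all large $k$, whenever a surface with ample canonical bundle specializes to a
minimal surface containing a $(-2)$-curve. A single node on a quintic is enough.

Jumping has been known for twenty years in order one, where the sections are
symmetric differentials. In high order, however, jet bundles resemble powers of
the canonical bundle, and we know of no earlier result deciding the question
there. We measure how far the number of sections exceeds the Euler
characteristic, and find that this excess detects the ampleness of the canonical
bundle. We also give a family in which all canonical bundles are ample and the
number jumps in every order. Our method leaves two restricted versions of the
question open: for families consisting entirely of smooth surfaces in $\PP^3$,
and for families whose fibers are all hyperbolic.

Section \ref{basics} defines the bundles and reviews earlier work, and Section
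\ref{schur} collects their elementary properties. The main Theorem
\ref{maintheorem} is stated in Section \ref{excess}, along with its consequences
for families. Its proof needs a count of invariants, made in Section
\ref{counting} with the coordinates of Section \ref{charts}, and a local
calculation along a rational curve, made in Section \ref{curves}. Section
\ref{mainproof} combines the two. The last section treats canonically polarized
families and higher dimensions.

%%%%%%%%%%%%
\section{Invariant jet differentials} \label{basics}

We work over $\CC$. Fix $k\geq1$. The $k$-jet of a germ
$f=(x,y):(\CC,0)\to(\CC^2,0)$ is given by the derivatives
$x',y',\dots,x^{(k)},y^{(k)}$ at $0$. Let $R_m$ be the space of polynomials $P$ in
these variables such that
\begin{equation} \label{invariance}
P(f\circ\varphi)=\varphi'(0)^m P(f)
\end{equation}
for every germ of biholomorphism $\varphi$ of $(\CC,0)$. We call its elements
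\emph{invariants of weight $m$}, and put $r_m=\dim R_m$. The order $k$ is
suppressed from this notation, and all limits in $m$ are taken with $k$ fixed.

Let $X$ be a smooth projective surface, with cotangent bundle $\Omega$ and
canonical class $K$. The \emph{bundle of invariant jet differentials} $E_{k,m}$
is identified with $\cO\otimes R_m$ by any choice of local coordinates $x,y$; its
transition functions come from the chain rule. The definition in other dimensions
is the same. The sections of $E_{k,m}$ are also the sections of $\cO(m)$ on the
$k$th space of the Semple tower over $X$, a manifold of dimension $k+2$
\cite[Theorem 6.8]{Dem97}. Thus the leading term of their number, which has order
$m^{k+2}$, records the volume of $\cO(1)$ on that space.

Jet differentials were introduced by Green and Griffiths \cite{GG}, and the
invariant ones by Demailly \cite{Dem97}. As we recall it, the question of their
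invariance under deformation also goes back to the latter work. A positive answer
would allow the differential equations found on a special variety to be carried
over to its neighbors. Explicit generators for the invariants have been found
only in low order; see Rousseau \cite{Rou} and Merker \cite{Mer}. For the
Green--Griffiths bundles, Demailly \cite{Dem11} analyzed high order by averaging
over a simplex, and we borrow this device in Section \ref{counting}.

The jumping of symmetric differentials was observed by Bogomolov and De Oliveira
\cite{BDO}, who compared smooth surfaces in $\PP^3$ with resolutions of surfaces
having many nodes. Their method was developed by Roulleau and Rousseau \cite{RR},
by Bruin, Thomas, and V\'arilly-Alvarado \cite{BTV}, by Asega, De Oliveira, and
Weiss \cite{ADW}, and recently by Xu \cite{Xu}. Brotbek \cite{Bro16} found jumps
among smooth complete intersections. We take from this literature the idea that
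an exceptional curve makes a local contribution to $h^1$. Its results do not carry
over to higher order: symmetric differentials form a negligible part of $E_{k,m}$,
and one which fails to deform might still deform as a differential of order $k$.

%%%%%%%%%%%%
\section{Bidegrees and Schur bundles} \label{schur}

The space $R_m$ is a representation of $GL_2$. In particular it is bigraded by the
degree $p$ in the derivatives of $x$ and the degree $q$ in the derivatives of $y$.
Let $n(p,q)$ be the dimension of the part of bidegree $(p,q)$. Then
\begin{equation} \label{symmetry}
n(p,q)=n(q,p),
\end{equation}
and this number vanishes unless $m/k\leq p+q\leq m$.

The nonlinear terms of a change of coordinates raise the total degree $p+q$.
Hence $E_{k,m}$ has a filtration whose quotients are \emph{Schur bundles}
$$
\Gamma^{a,b}=\Sym^a\Omega\otimes\cO(bK), \qquad a,b\geq0,\quad m/k\leq a+2b\leq m,
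$$
with multiplicities $\mu_{a,b}$ read off from the representation $R_m$. Each copy
of $\Gamma^{a,b}$ accounts for the $a+1$ bidegrees $(b+a-i,\,b+i)$, where
$0\leq i\leq a$. By Riemann--Roch, $\chi(X,E_{k,m})$ depends only on $k$, $m$, and
the Chern numbers of $X$.

\begin{lemma} \label{twist}
For every line bundle $B$ on $X$,
$$
h^0(X,E_{k,m}\otimes B)=h^0(X,E_{k,m})+O(m\,r_m).
$$
\end{lemma}

\begin{proof}
On a smooth curve $H\subset X$, the bundle $\Omega|_H$ is an extension of two line
bundles. Thus any fixed twist of $E_{k,m}|_H$ is filtered by $r_m$ line bundles of
degree $O(m)$, and its cohomology has dimension $O(m\,r_m)$. Write
$B=\cO(H_1-H_2)$ with $H_1$ and $H_2$ smooth, and use the two restriction
sequences.
\end{proof}

The next lemma is a form of Bogomolov's vanishing theorem \cite{Bog}.

\begin{lemma} \label{vanishing}
Suppose that $K$ is nef and big. If $D$ is a divisor with
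$2(K+D)\cdot K<(m/k)K^2$, then $H^2(X,E_{k,m}(-D))=0$.
\end{lemma}

\begin{proof}
The tangent bundle of $X$ is semistable with respect to $K$ \cite{Eno,Tsu}, and
semistability with respect to such a class is preserved by tensor products
\cite{GKP}. So the dual of $\Gamma^{a,b}$ is semistable, of slope
$-(a+2b)K^2/2$. Since $a+2b\geq m/k$, it receives no nonzero map from
$\cO(-K-D)$. By Serre duality $H^2(X,\Gamma^{a,b}(-D))=0$ for each quotient of the
filtration.
\end{proof}

%%%%%%%%%%%%
\section{The excess} \label{excess}

Recall that a \emph{$(-2)$-curve} is a smooth rational curve of self-intersection
$-2$. On a minimal surface of general type these are exactly the irreducible
curves orthogonal to $K$, and $K$ is ample if and only if there are none.

\begin{definition}
The \emph{excess} of $X$ in order $k$ and weight $m$ is
$$
\ex_{k,m}(X)=\frac{h^0(X,E_{k,m})-\chi(X,E_{k,m})}{r_m\,(m/k)^2}.
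$$
\end{definition}

We will see that $r_m$ lies between two positive multiples of $m^k$, so that the
denominator has order $m^{k+2}$.

\begin{theorem} \label{maintheorem}
Let $X$ be a minimal surface of general type. There are positive constants $M$ and
$\alpha$, depending only on $X$, such that the following hold for every $k\geq2$.
\begin{enumerate}
\item For all large $m$ we have $0\leq\ex_{k,m}(X)\leq M$.
\item If $K$ is ample, then $\limsup_m\ex_{k,m}(X)\leq Mk^{-\alpha}$.
\item If $X$ contains $\nu$ pairwise disjoint $(-2)$-curves, then
$\liminf_m\ex_{k,m}(X)\geq 2^{-30}\nu$.
\end{enumerate}
In particular, $K$ is ample if and only if
$\lim_k\limsup_m\ex_{k,m}(X)=0$.
\end{theorem}

The proof is given in Section \ref{mainproof}. Together with Lemma \ref{twist},
the theorem immediately yields the following comparison, which applies to any two
fibers of a family.

\begin{corollary} \label{jump}
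Let $X_0$ and $X_1$ be minimal surfaces of general type with the same Chern
numbers. Suppose that the canonical bundle of $X_1$ is ample and that of $X_0$ is
not. Then there is a $k_0$ such that, for every $k\geq k_0$ and any line bundles
$B_0$ and $B_1$,
$$
h^0(X_0,E_{k,m}\otimes B_0)-h^0(X_1,E_{k,m}\otimes B_1)\geq 2^{-31}\,r_m\,(m/k)^2
$$
for all large $m$.
\end{corollary}

\begin{example} \label{quintic}
Here is a projective family to which the corollary applies. Blow up a line in
$\PP^3$, let $H$ be the pullback of a plane, and let $D$ be the exceptional
divisor. For $d\geq5$ the system $|dH-D|$ is very ample. Its smooth members have
canonical class $(d-4)H$, so they are minimal and of general type. The general
member is isomorphic to a smooth surface of degree $d$ in $\PP^3$.

Now let $C$ be a fiber of $D$ over the line. The system embeds $C$ as a line, so
the members containing $C$ generate its ideal sheaf. A general one is smooth away
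from $C$ by Bertini's theorem. It is also smooth along $C$, because a general
section of a globally generated bundle of rank two on a curve has no zeros. On
this member $C$ is a $(-2)$-curve. Thus the number of jet differentials jumps, in
all large orders, in a deformation of surfaces of each degree $d\geq5$.
\end{example}

When all canonical bundles are ample, part (2) of the theorem says that a jump
must be small in high order. It need not be zero.

\begin{theorem} \label{ampletheorem}
For $d$ sufficiently large, the family of smooth intersections of two
hypersurfaces of degree $d$ in $\PP^4$ has members $X_0$ and $X_1$ with this
property: for every $k\geq1$ there is a $c_k>0$ such that, for any line bundles
$B_0$ and $B_1$,
$$
h^0(X_0,E_{k,m}\otimes B_0)-h^0(X_1,E_{k,m}\otimes B_1)\geq c_k\,m^{k+2}
$$
for all large $m$.
\end{theorem}

%%%%%%%%%%%%
\section{Coordinates} \label{charts}

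A jet with $x'\neq0$ is the jet of a graph
$$
y=z_1x+z_2x^2+\dots+z_kx^k.
$$
The $z_j$ are the usual affine coordinates on a chart of the Semple tower. They
are unchanged by reparametrization, and they are polynomials in the derivatives
and in $1/x'$. By (\ref{invariance}), every element of $R_m$ can be written
uniquely as $(x')^mF(z_1,\dots,z_k)$ with $F$ a polynomial. Give $z_j$ the weight
$j$. Then the invariant has bidegree $(p,q)$ exactly when $F$ is homogeneous of
degree $q$ and of weight $m-p$. Hence
\begin{equation} \label{upper}
n(p,q)\leq\#\Bigl\{e\in\NN^k : \sum e_j=q,\ \ \sum je_j=m-p\Bigr\},
\end{equation}
where $\NN$ includes $0$. In particular $r_m=O(m^k)$, and $n(p,q)=0$ unless
$p\geq m-kq$.

Conversely, $(x')^mF$ always satisfies (\ref{invariance}), but it may have a pole
along $x'=0$. To detect the pole we use a second system of linear coordinates
$u_1,\dots,u_k$, defined by
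\begin{equation} \label{udef}
\sum_{j=1}^k z_j\xi^j\equiv\sum_{i=1}^k u_i\tau^i \pmod{\tau^{k+1}},
\qquad\text{where } \xi=2\tau+\tau^2.
\end{equation}
We give $u_i$ the weight $i$.

\begin{lemma} \label{pole}
Let $F(z)$ be a nonzero polynomial, homogeneous of weight $w\leq m$, and let
$G(u)$ be the same polynomial written in the coordinates $u$.
\begin{enumerate}
\item If every monomial of $G$ has weight at least $2w-m$, then $(x')^mF\in R_m$.
\item If $k\geq2$, then the part of $G$ of lowest weight does not involve $u_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to show that $(x')^mF$ is bounded near one point of the
hyperplane $x'=0$. We use the jet of $(t^2,0)$, and represent nearby jets by
polynomials. For such a jet, $x(t)$ has a critical point $t_0$ near $0$, and
$$
x(t)=x(t_0)+\sigma(t)^2,\qquad \sigma(t)=(t-t_0)\sqrt{g(t)},
$$
where $g$ is a polynomial close to $1$. Put $\varepsilon=\sigma(0)$ and
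$\rho=\sigma-\varepsilon$. Then $\rho$ is a parameter close to $t$, and
$$
x=2\varepsilon\rho+\rho^2,\qquad y=v_1\rho+\dots+v_k\rho^k+\cdots,
$$
with $\varepsilon$ and the $v_i$ bounded. Substituting $\xi=x/\varepsilon^2$ and
$\tau=\rho/\varepsilon$ in (\ref{udef}), we find that the point with
$z$-coordinates $\varepsilon^{2j}z_j$ has $u$-coordinates $\varepsilon^iv_i$. Since
$x'=2\varepsilon\rho'(0)$, it follows that
$$
(x')^mF(z)=(2\rho'(0))^m\,\varepsilon^{m-2w}\,
G(\varepsilon v_1,\dots,\varepsilon^kv_k).
$$
Under the hypothesis this is bounded.

For (2), regard $F$ as a function of the series (\ref{udef}). The homogeneity of
$F$ says that its derivative along the vector field
$$
\xi\frac{d}{d\xi}=\frac{2+\tau}{2+2\tau}\,\tau\frac{d}{d\tau}
=\Bigl(1-\frac{\tau}{2}+\frac{\tau^2}{2}-\cdots\Bigr)\tau\frac{d}{d\tau}
$$
equals $wF$. In the coordinates $u$ this reads
$$
\sum_i i\,u_i\frac{\partial G}{\partial u_i}
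+\frac12\sum_{i<l}(-1)^{l-i}\,i\,u_i\frac{\partial G}{\partial u_l}=wG.
$$
The operator $u_i\,\partial/\partial u_l$ lowers the weight by $l-i$, and the
largest drop, $k-1$, occurs only for $i=1$ and $l=k$. If $G_0$ is the part of $G$
of lowest weight, the equation therefore forces
$u_1\,\partial G_0/\partial u_k=0$.
\end{proof}

A polynomial of degree $q$ in $z$ has degree $q$ in $u$, and so its monomials in
$u$ have weight at least $q$. Part (1) thus shows that
\begin{equation} \label{monomials}
(x')^mz_1^{e_1}\cdots z_k^{e_k}\in R_m
\qquad\text{whenever}\qquad \sum(2j-1)e_j\leq m.
\end{equation}

\begin{example}
For $k=3$ we have
$$
z_1=\tfrac12u_1,\qquad z_2=-\tfrac18u_1+\tfrac14u_2,\qquad
z_3=\tfrac1{16}u_1-\tfrac18u_2+\tfrac18u_3.
$$
The polynomial $F=z_1z_3-2z_2^2$ has weight $4$, and
$16G=u_1u_2+u_1u_3-2u_2^2$. The lowest part $u_1u_2$ has weight $3$ and is free of
$u_3$. Thus $(x')^5F$ is an invariant, although (\ref{monomials}) applies to the
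two terms of $F$ only when $m\geq6$.
\end{example}

%%%%%%%%%%%%
\section{Counting invariants} \label{counting}

In this section $k\geq2$. We repeatedly use the fact that, for positive integers
$w_1,\dots,w_k$, the number of $e\in\NN^k$ with $\sum w_je_j\leq m$ is asymptotic
to $m^k/(k!\,w_1\cdots w_k)$.

\begin{proposition} \label{rank}
We have $\displaystyle\liminf_m\frac{r_m}{m^k}\geq\frac1{2k\,(k!)^2}$.
\end{proposition}

\begin{proof}
Fix $p$ with $0\leq p\leq m$, and consider the polynomials $F$ of weight $m-p$.
Require that $G$ contain no monomial in $u_1,\dots,u_{k-1}$ of weight less than
$m-2p$. By part (2) of Lemma \ref{pole}, it then contains no monomial at all of
weight less than $m-2p$. By part (1), we obtain an invariant. Different values of
$p$ give independent invariants, so for $0\leq\theta\leq1/2$ the dimension $r_m$ is
at least
$$
\sum_{\theta m\leq p\leq m}\Bigl(\#\bigl\{e\in\NN^k:\textstyle\sum je_j=m-p\bigr\}
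-\#\bigl\{e\in\NN^{k-1}:\sum je_j<m-2p\bigr\}\Bigr).
$$
Up to $o(m^k)$, this sum equals
$$
\frac{(1-\theta)^km^k}{(k!)^2}-\frac{(1-2\theta)^km^k}{2k\,((k-1)!)^2}
=\frac{m^k}{(k!)^2}\Bigl((1-\theta)^k-\frac k2(1-2\theta)^k\Bigr).
$$
Choose $\theta$ with $(1-\theta)^k=1/k$. Then $\theta\leq 1/2$ and
$(1-2\theta)^k\leq(1-\theta)^{2k}=1/k^2$, so the last factor is at least $1/(2k)$.
\end{proof}

This lower bound is within a constant factor of the upper bound given by
(\ref{symmetry}) and (\ref{upper}). We can therefore control the distribution of
bidegrees without knowing the invariants. Let $(\delta_0,\dots,\delta_k)$ be a
uniformly distributed random point of the simplex $\delta_j\geq0$,
$\sum\delta_j=1$, and put
$$
\beta=\sum_{j=1}^k\frac{\delta_j}{j+1}.
$$

\begin{proposition} \label{domination}
For every upper semicontinuous function $\psi:[0,1]^2\to[0,\infty)$,
$$
\limsup_m\frac1{r_m}\sum_{p,q}n(p,q)\,
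\psi\Bigl(\frac{|p-q|}m,\frac{\min(p,q)}m\Bigr)\leq4\,\EE\,\psi(\delta_0,\beta).
$$
\end{proposition}

\begin{proof}
By (\ref{symmetry}), the sum is at most twice the sum over $p\geq q$. To the latter
we apply (\ref{upper}). The exponents $e$ which occur satisfy
$\sum(j+1)e_j=m-(p-q)\leq m$. Associate to such an $e$ the point of the simplex
with $\delta_j=(j+1)e_j/m$ for $j\geq1$. At this point
$$
\delta_0=(p-q)/m,\qquad\beta=q/m.
$$
The number of these points is asymptotic to $m^k/(k!\,(k+1)!)$, and they become
equidistributed. By Proposition \ref{rank}, the inequality holds with the constant
$$
2\cdot\frac{2k\,(k!)^2}{k!\,(k+1)!}=\frac{4k}{k+1}<4. \qedhere
$$
\end{proof}

\begin{lemma} \label{simplex}
Let $\bar\beta=\EE\beta$. Then:
\begin{enumerate}
\item $\mathbf P(\delta_0\leq t)\leq kt$ for $t\geq 0$, and
$\EE\,\delta_0^2\leq2/k^2$;
\item $\EE(\beta-\bar\beta)^2\leq1/k^2$;
\item for fixed $g\geq1$ we have
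$k^2\,\EE\bigl(\delta_0^2\,\mathbf 1_{\beta\leq g\delta_0}\bigr)=O(k^{-1/(2g)})$
as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta_j=T_j/S$, where the $T_j$ are independent exponential variables of
mean $1$ and $S$ is their sum. Then $S$ is independent of $\delta$, and
$\EE S^2=(k+1)(k+2)$. Consequently
$$
k^2\,\EE f(\delta)\leq\EE f(T)
$$
for every function $f\geq0$ which is homogeneous of degree two. This gives the
second claim of (1); the first follows from
$\mathbf P(\delta_0>t)=(1-t)^k$ for $t\leq 1$.

Put $w_0=0$ and $w_j=1/(j+1)$ for $j\geq1$. Their average is $\bar\beta$, and
$\beta-\bar\beta=\sum(w_j-\bar\beta)\delta_j$. Thus (2) follows from
$$
\EE\Bigl(\sum(w_j-\bar\beta)T_j\Bigr)^2=\sum(w_j-\bar\beta)^2\leq\sum w_j^2<1.
$$
Finally, the indicator of the event $\sum w_jT_j\leq gT_0$ is at most
$\exp\bigl(T_0/2-\sum w_jT_j/(2g)\bigr)$. So the quantity in (3) is at most
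$$
\EE\bigl(T_0^2e^{T_0/2}\bigr)\prod_{j=1}^k\Bigl(1+\frac1{2g(j+1)}\Bigr)^{-1}
=O(k^{-1/(2g)}). \qedhere
$$
\end{proof}

Informally, a typical invariant has $p$ and $q$ both close to $(m/k)\log k$, while
their difference has size $m/k$. This difference sets the scale in the definition
of the excess.

%%%%%%%%%%%%
\section{Vanishing along a rational curve} \label{curves}

Near a rational curve, the differentials which vanish to high order along the jets
of the curve can form a subsheaf with larger Euler characteristic than $E_{k,m}$
itself. We now compute the difference.

\begin{proposition} \label{local}
Let $C_1,\dots,C_\nu$ be pairwise disjoint smooth rational curves on $X$, each of
self-intersection $-\kappa$, and let $C$ be their sum. Let $s$ and $I$ be positive
integers, and suppose that $H^2(X,E_{k,m}(-IC))=0$. Then
$h^0(X,E_{k,m})-\chi(X,E_{k,m})$ is at least
\begin{equation} \label{localsum}
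\nu\sum_{i=0}^{I-1}\ \sum_{q<s-i}\ \sum_p n(p,q)\bigl(2p-\kappa(q+i)-1\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Write $E=E_{k,m}$. In the sheaf of functions on the space of $k$-jets, let $\cJ$ be
the ideal of the jets of curves lying in $C$. In coordinates with $C=\{y=0\}$, it
is generated by $y,y',\dots,y^{(k)}$. Define
$$
E'=(E\cap\cJ^s)+E(-IC),\qquad Q=E/E'.
$$
Choose a basis of $R_m$ consisting of bihomogeneous elements. A local section of
$E$ expands in terms $f(x)\,y^iP$, with $P$ in this basis. It lies in $\cJ^s$
exactly when all of its terms have $i+q\geq s$, where $(p,q)$ is the bidegree of
$P$. Thus $Q$ is supported on $C$, and its local sections are described by the terms
with $i<I$ and $q<s-i$.

Any other coordinates adapted to $C$ have the form
$$
\tilde x=\phi(x)+O(y),\qquad\tilde y=g(x)\,y+O(y^2).
$$
By the chain rule, $\tilde y^iP(\tilde x',\tilde y',\dots)$ equals
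$$
\phi'(x)^p\,g(x)^{q+i}\,y^iP(x',y',\dots)
$$
plus terms for which the triple $(i,q,p)$ is lexicographically larger. So along
each component of $C$ the sheaf $Q$ has a filtration by these triples. For each
triple with $i<I$ and $q<s-i$, the quotient is a sum of $n(p,q)$ copies of
$K_C^p\otimes N^{-(q+i)}$, where $N$ is the normal bundle. This line bundle has
Euler characteristic $1-2p+\kappa(q+i)$. Hence (\ref{localsum}) equals $-\chi(Q)$.

The sheaf $E'/E(-IC)$ is supported on a curve, so the hypothesis implies
$H^2(X,E')=0$. Therefore
$$
h^0(X,E)\geq h^0(X,E')\geq\chi(E')=\chi(E)-\chi(Q). \qedhere
$$
\end{proof}

\begin{example}
Take $k=1$, $\kappa=2$, and $\nu=1$, so that $n(p,q)=1$ for $p+q=m$. With
$s=I=\lfloor2m/3\rfloor$, the sum (\ref{localsum}) is asymptotic to $4m^3/27$. This
agrees with the contribution of a node to $h^1$ computed in \cite{BTV}.
\end{example}

%%%%%%%%%%%%
\section{Proof of the main theorem} \label{mainproof}

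We begin with part (3) of Theorem \ref{maintheorem}. A $(-2)$-curve is orthogonal
to $K$, so by Lemma \ref{vanishing} the hypothesis of Proposition \ref{local} holds
for every $I$ as soon as $m>2k$. For an integer $t$ put
$$
\Phi(t)=\sum_{q<t}\sum_pn(p,q)(p-q)=\sum_{q<t\leq p}n(p,q)(p-q).
$$
The two sums agree because, by (\ref{symmetry}), the terms with $p<t$ cancel. All
terms of the second sum are nonnegative. Since $\sum_{i<I}(2i+1)=I^2$, Proposition
\ref{local} with $\kappa=2$ gives
\begin{equation} \label{minustwo}
h^0(X,E_{k,m})-\chi(X,E_{k,m})\geq\nu\Bigl(2\sum_{i=0}^{I-1}\Phi(s-i)-I^2r_m\Bigr).
\end{equation}
It remains to find an interval on which $\Phi$ is large.

Put $\lambda=m/k$. By Lemma \ref{simplex} and Chebyshev's inequality, each of the
closed conditions
$$
\delta_0\leq\frac1{16k},\qquad|\beta-\bar\beta|\geq\frac4k
$$
has probability at most $1/16$. Apply Proposition \ref{domination} to the indicator
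of their union. We find that, for large $m$, at least a third of the elements in a
bihomogeneous basis of $R_m$ satisfy neither condition. By symmetry, at least
$r_m/6$ of the basis elements have
$$
p>q+\lambda/16\qquad\text{and}\qquad|q-m\bar\beta|<4\lambda.
$$
Cut this range of $q$ into $256$ intervals of length $\lambda/32$. One of them, say
$[t_0-\lambda/32,\,t_0]$, contains the value of $q$ for at least $r_m/1536$ of these
elements. If $t_0<t\leq t_0+\lambda/32$, then each such element has $q<t\leq p$, and
so
$$
\Phi(t)\geq\frac{r_m}{1536}\cdot\frac\lambda{16}\geq2^{-15}\lambda\,r_m.
$$
Take $I=\lfloor2^{-15}\lambda\rfloor$ and $s=\lfloor t_0\rfloor+I$. Then
$\Phi(s-i)\geq Ir_m$ for $0\leq i<I$, and the right side of (\ref{minustwo}) is at
least $\nu I^2r_m$. This proves part (3).

For the other two parts we need an estimate on Schur bundles.

\begin{lemma} \label{hone}
Let $X$ be a minimal surface of general type. There are positive integers $M_0$ and
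$\gamma$ such that
$$
h^1(X,\Gamma^{a,b})\leq M_0(a+1)^3\qquad\text{for all }a,b\geq0.
$$
If $K$ is ample, then moreover $H^1(X,\Gamma^{a,b})=0$ for $b\geq\gamma(a+2)+2$.
\end{lemma}

\begin{proof}
Let $\pi:Y\to X$ be the bundle of one-dimensional quotients of $\Omega$. Its
canonical bundle is $K_Y=\cO_Y(-2)\otimes\pi^*\cO(2K)$. The canonical model of $X$
is obtained by contracting the $(-2)$-curves. Hence there are an effective divisor
$Z$ supported on them and a positive integer $\gamma$ such that $\gamma K-Z$ is
ample; we take $Z=0$ when $K$ is ample. Replacing both by multiples, we may assume
that $\cO_Y(1)\otimes\pi^*\cO(\gamma K-Z)$ is ample.

Suppose that $b\geq\gamma(a+2)+2$. Then
$$
L=\cO_Y(a+2)\otimes\pi^*\cO\bigl((b-2)K-(a+2)Z\bigr)
$$
is ample, and $\pi_*(K_Y\otimes L)=\Gamma^{a,b}(-(a+2)Z)$. By the Kodaira vanishing
theorem this bundle has no $H^1$, which gives the last assertion. It also shows
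that $h^1(X,\Gamma^{a,b})$ is at most $h^1$ of the restriction of $\Gamma^{a,b}$ to
the divisor $(a+2)Z$. This restriction is filtered by $O((a+1)^2)$ line bundles on
$(-2)$-curves. Their degrees are $O(a+1)$, independently of $b$, because $K$ has
degree zero on these curves. The desired bound follows.

Now suppose that $b<\gamma(a+2)+2$. Fix a smooth curve $H\in|lK|$ for some $l>0$.
The restriction sequence gives
$$
h^1(X,\Gamma^{a,b})\leq h^1(X,\Gamma^{a,b+l})+h^0(H,\Gamma^{a,b+l}|_H).
$$
The last bundle is filtered by $a+1$ line bundles of degree $O(a+1)$. After
$O(a+1)$ such steps we reach the previous case.
\end{proof}

For $m>2k$, Lemma \ref{vanishing} shows that the numerator of the excess equals
$h^1(X,E_{k,m})$. In particular it is nonnegative, and it is at most
$M_0\sum\mu_{a,b}(a+1)^3$. Among the $a+1$ bidegrees belonging to a copy of
$\Gamma^{a,b}$, at least half satisfy
\begin{equation} \label{half}
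|p-q|\geq a/2,\qquad\text{and hence}\qquad\min(p,q)\leq b+a/4.
\end{equation}
Therefore
\begin{equation} \label{honesum}
h^1(X,E_{k,m})\leq2M_0\sum_{p,q}n(p,q)\,(2|p-q|+1)^2.
\end{equation}
By Proposition \ref{domination} and Lemma \ref{simplex},
$$
\limsup_m\ex_{k,m}(X)\leq32M_0\,k^2\,\EE\,\delta_0^2\leq64M_0.
$$
This proves part (1).

If $K$ is ample, only the Schur bundles with $b<\gamma(a+2)+2$ contribute. Since
$a+2b\geq m/k$, for large $m$ these have $a\geq4$, and so $b\leq2\gamma a$. Their
bidegrees which satisfy (\ref{half}) then have
$\min(p,q)\leq3\gamma a\leq6\gamma|p-q|$. We may thus restrict the sum
(\ref{honesum}) to such bidegrees, obtaining
$$
\limsup_m\ex_{k,m}(X)\leq32M_0\,k^2\,
\EE\bigl(\delta_0^2\,\mathbf 1_{\beta\leq6\gamma\delta_0}\bigr)
=O(k^{-1/(12\gamma)}).
$$
This proves part (2), with $\alpha=1/(12\gamma)$. \qed

%%%%%%%%%%%%
\section{Ample canonical bundles and higher dimensions} \label{ample}

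We now prove Theorem \ref{ampletheorem}. For large $d$, a general intersection
$X_1$ of two hypersurfaces of degree $d$ in $\PP^4$ has ample cotangent bundle.
This is a theorem of Brotbek \cite{Bro14}; see also \cite{BD,Xie}. In the notation
of Lemma \ref{hone}, the bundle $\cO_Y(a+2)\otimes\pi^*\cO((b-2)K)$ is then ample
whenever $b\geq2$, and also for $b\leq1$ once $a$ is large. By Kodaira vanishing,
only finitely many $\Gamma^{a,b}$ have higher cohomology, and these do not occur in
$E_{k,m}$ for large $m$. Thus
$$
h^0(X_1,E_{k,m})=\chi(X_1,E_{k,m})\qquad\text{for large }m.
$$

Let $X_0$ be the intersection of two general hypersurfaces of degree $d$ containing
a line $C$. It is smooth away from $C$ by Bertini's theorem. It is smooth along
$C$ because two general sections of a globally generated bundle of rank three on a
curve are everywhere independent. On $X_0$ we have $K\cdot C=2d-5$ and
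$\kappa=2d-3$. Choose $\eta>0$ so small that
$$
(2k+\kappa)\eta\leq1\qquad\text{and}\qquad4k\eta\,K\cdot C<K^2,
$$
and put $s=I=\lfloor\eta m\rfloor$. By the second inequality and Lemma
\ref{vanishing}, Proposition \ref{local} applies for large $m$.

Every bidegree occurring in (\ref{localsum}) has $p\geq m-kq$, and so
$$
2p-\kappa(q+i)-1\geq2m-(2k+\kappa)s-1\geq m-1.
$$
By (\ref{monomials}), every monomial in $z$ of degree $q<s/2$ gives an invariant.
The number of these is asymptotic to $(s/2)^k/k!$, and each is counted in
(\ref{localsum}) for all $i\leq s/2$. Hence $h^0(X_0,E_{k,m})$ exceeds the Euler
characteristic by at least a positive multiple of $m^{k+2}$. The two surfaces have
the same Chern numbers, and Lemma \ref{twist} completes the proof. \qed

Finally, the jump in the untwisted numbers persists in every dimension. Let $X_t$ be
the family of Example \ref{quintic} or of Theorem \ref{ampletheorem}, and let $W$ be
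a projective manifold of positive dimension with ample canonical bundle. Fix a point
$w\in W$. Restriction to the curves lying in $X_t\times\{w\}$ maps the bundle
$E_{k,m}$ of $X_t\times W$ onto that of $X_t$, and the kernels $\mathcal K_t$ form a
flat family of sheaves. On global sections this map is split by pullback. Thus
$$
h^0(X_t\times W,E_{k,m})=h^0(X_t,E_{k,m})+h^0(X_t\times W,\mathcal K_t).
$$
The last term is upper semicontinuous in $t$. So between a very general fiber and
the special fiber, the number of jet differentials on $X_t\times W$ jumps by at
least as much as the number on $X_t$.

\end{document}
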